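# Piezoresistive anisotropy of tunneling networks at the percolation threshold: exact results in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the longitudinal and transverse piezoresistive coefficients of a percolating network merge at the threshold, their relative difference vanishing as $(p-p_c)^\lambda$. We prove a power-law bound of this form for the infinite square network with a sufficiently broad distribution of tunneling distances. In the same regime both coefficients equal one half of the logarithm of the resistivity, up to a bounded term, and the effect of a finite bond anisotropy has a closed-form limit. For critical networks with dilute tunnel junctions, an exact identity for the red bonds gives $\lambda=1$.

## I. Introduction

Thick-film resistors conduct by tunneling between metallic grains dispersed in a glass. Their gauge factors are large, grow roughly as the logarithm of the resistance, and depend little on the direction of the strain. Grimaldi, Ryser and Strässler [1] traced the last property to percolation. From the longitudinal and transverse coefficients they formed the anisotropy factor

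$$\chi=\frac{\Gamma_\parallel-\Gamma_\perp}{\Gamma_\parallel},\tag{1}$$

and they fitted Monte Carlo data on the cubic lattice to $\chi\sim(p-p_c)^\lambda$ with $\lambda=0.44\pm0.07$. They also identified $\lambda$ with the exponent of conductivity anisotropy [2], which equals 1 on the Bethe lattice [3]. With Maeder [4], they later considered exponentially distributed tunneling distances. On the square lattice they found numerically a logarithmic divergence of both coefficients and $\lambda=0.87\pm0.02$, and they suggested that $\lambda$ is purely geometric.

In finite dimension these statements rest on numerics and scaling arguments. Restoration of isotropy has been established on deterministic fractals [5]. Recent rigorous work gives the scaling limit of the resistance of critical planar clusters [6] and the conductivity exponent in high dimensions [7], in both cases for identical bonds. To our knowledge, even $\chi\to0$ has not been proved for percolation on a Euclidean lattice.

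Our aim is to supply a proof, with a power-law rate, for the square network of Ref. 4 at strong disorder (Secs. II–IV). In Sec. V we determine $\lambda$ exactly in the limit of dilute junctions.

## II. Piezoresistive response of a tunneling network

Consider a periodic $L\times L$ square lattice whose bonds carry independent labels $\tau_e$, uniform in $[0,1]$. Put $U_e=p-\tau_e$. A bond along $i=x,y$ has conductance

$$g_e=a_i\,(U_e/p)^\gamma\ \text{ if }U_e>0,\qquad g_e=0\ \text{ otherwise}.\tag{2}$$

For $a_x=a_y=1$ this is the model of Ref. 4. A fraction $p$ of the bonds have $g_e=e^{-2d_e/\xi}$, where $d_e$ is exponentially distributed with mean $d$ and $\gamma=2d/\xi$. The prefactors $a_i$ allow for a finite anisotropy.

A unit field along $j$ dissipates the power

$$\mathcal E=\min_\phi\sum_e g_e(\nabla_e\phi)^2=\max_I\sum_e\left(2I_e\nabla_ex_j-I_e^2/g_e\right),\tag{3}$$

where $\phi-x_j$ is periodic and $I$ is divergence free. The power in bond $e$ is $W_e=\partial\mathcal E/\partial\ln g_e$. The conductivity is $\sigma_j=\langle\mathcal E\rangle/L^2=\langle W_x\rangle+\langle W_y\rangle$, where $W_i$ refers to any one bond along $i$.

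A strain $\varepsilon$ multiplies $d_e$ by $1+\varepsilon$ on the bonds parallel to it. Hence, for $a_i=1$ and a field along $x$,

$$\Gamma_\parallel=\langle\kappa W_x\rangle/\sigma,\qquad\Gamma_\perp=\langle\kappa W_y\rangle/\sigma,\qquad\kappa_e=\gamma\ln(p/U_e).\tag{4}$$

Let $\delta=p-\frac12>0$ be small, and let $\nu$ be the correlation-length exponent in the precise sense of Eq. (8) below. We shall prove the following.

*For every $\gamma>2\nu$ there is $\lambda_0>0$ such that the network with $a_i=1$ satisfies*

$$|\chi|\le C\delta^{\lambda_0},\tag{5}$$

$$\sigma\asymp\delta^\gamma,\qquad\Gamma_\parallel,\ \Gamma_\perp=\tfrac12\ln(1/\sigma)+O(1).\tag{6}$$

*For general prefactors and both directions $j$,*

$$\frac{\sigma_j(a_x,a_y)}{\sigma(1,1)}=\left(\frac{a_x^{-1/\gamma}+a_y^{-1/\gamma}}{2}\right)^{-\gamma}\left[1+O(\delta^{\lambda_0})\right].\tag{7}$$

These estimates hold for all $L\ge L_0(\delta)$, and therefore in the infinite network. The positive constants $c,C$ are independent of $\delta$ and $L$, and uniform for $a_i$ in compact subsets of $(0,\infty)$. The sign $\asymp$ means equality up to such constants.

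We need some standard facts about planar percolation [9]. Let $\Lambda_r=[-r,r]^2$, and let $A(r,s)$ consist of the bonds of $\Lambda_s$ not in $\Lambda_r$. This annulus has *four arms* if two distinct clusters of it cross it. Let $\pi(r,s)$ be the probability of this event at $p=\frac12$, taken to be 1 if $r\ge s$, and put $\pi(s)=\pi(1,s)$. For $r\le r'\le s$,

$$\pi(r,r')\,\pi(r',s)\asymp\pi(r,s),\qquad\pi(r,s)\ge c\,(r/s)^{2-1/\nu}\tag{8}$$

with some finite $\nu\ge\frac12$. We fix any such $\nu$. The optimal value is expected to be $4/3$.

Let $\ell(u)$ be the least $n$ with $un^2\pi(n)\ge1$. Equation (8) gives, for $u\le u'\le1$,

$$u\,\ell(u)^2\pi(\ell(u))\asymp1,\qquad c\,(u'/u)^{1/2}\le\ell(u)/\ell(u')\le C(u'/u)^\nu.\tag{9}$$

It also gives $\sum_{|f|\le s}\pi(|f|)\le Cs^2\pi(s)$, where $|f|$ is the maximum-norm distance of the bond $f$ from the origin. By Kesten's theorem $\ell(u)$ is the correlation length. In particular, at bond fraction $\frac12+u$, an annulus of fixed shape and size $n$ contains a circuit around its hole with probability tending to 1 as $n/\ell(u)\to\infty$, uniformly in $u$. We also use the Russo–Seymour–Welsh (RSW) crossing bounds and Reimer's inequality for disjoint occurrence [10].

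Call a bond $u$-*flexible* if $|\tau_e-\frac12|\le u$. Let $\mathcal A_u(r,s)$ be the event that the critical configuration $\{\tau_e<\frac12\}$ can be given four arms in $A(r,s)$ by changing only flexible bonds. Then

$$\Pr[\mathcal A_u(r,s)]\le C\pi(r,s)\qquad\text{for }s\le C\ell(u).\tag{10}$$

This is the stability lemma of Garban, Pete and Schramm [11], whose argument works on the square lattice as follows. Start from a favorable choice and restore the flexible bonds of $A(4r,s/4)$ one at a time. Either the arms survive, or some flexible bond $f$ is pivotal at some stage and so has four arms around itself. Writing $a(r,s)$ for the left side of Eq. (10), independence gives

$$a(r,s)\le\pi(4r,s/4)+2u\sum_f a(r,|f|/2)\,a(1,|f|/4)\,a(2|f|,s).$$

If $a\le C_1\pi$ on all thinner annuli, the right side is at most $C\pi(r,s)[1+C_1^3us^2\pi(s)]$. For large $C_1$ the induction closes as long as $s\le c\,\ell(u)$. Monotonicity in $s$ extends the bound to $C\ell(u)$.

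## III. Distribution of the dissipated power

Critical-path reasoning [12] suggests that the power is dissipated in bonds with $U_e\asymp\delta$. Here we prove this and bound the influence of a small box on $\mathcal E$. We fix the field direction and write $\sigma=\sigma_j$.

Let $Z_r$ be the value of $\mathcal E$ with all bonds of $\Lambda_r$ short-circuited, minus its value with all of them removed. It increases with $r$ and is independent of the bonds of $\Lambda_r$. Whatever conductances are placed in $\Lambda_r$, the power dissipated there is at most $Z_r$. Indeed, the total power is at most the first value, and the power outside is at least the second.

### A. Removing weak bonds from a path

For $k\ge-1$ put $u_k=2^k\delta$ and $\ell_k=\ell(u_k)$. A bond has *level* $k$ if $u_k\le U_e<u_{k+1}$. Assign to each bond $f$ of level $k$ a radius $r_f\le\ell_k$, and call $f$ *essential* if the translate of $\mathcal A_{u_{k+1}}(1,r_f)$ to $f$ occurs.

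Take two disjoint conducting crossings of an annulus, together with all bonds of level greater than $k$. This configuration differs from the critical one only on $u_{k+1}$-flexible bonds. So if $\mathcal A_{u_{k+1}}$ fails there, bonds of level greater than $k$ join the two crossings. In particular, a nonessential bond $f$ on a long self-avoiding conducting path can be bypassed, within distance $r_f$, by bonds of higher level.

Suppose that some bonds of such a path are marked, all of level at least $k_0$. For $k=k_0,k_0+1,\dots$ in turn, bypass the marked nonessential bonds of level $k$, mark the new bonds, and erase loops. At the end all marked bonds are essential. They lie within distance $C\sum_{k\ge k_0}\ell_k\le C\ell_{k_0}$ of the original marked bonds. For a circuit around the origin, we keep at each step a loop that still surrounds it. We call this procedure *pruning*. Four-arm events count bonds in a similar way in critical first-passage percolation [13].

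### B. The scale of the correlation length

Let $n_0$ be a large multiple of $\ell_0$, and let $n\ge n_0$. With probability close to 1, $A(1.2n,1.3n)$ contains a circuit with $U_e\ge\delta/2$, and $A(1.7n,1.8n)$ contains a dual circuit with $U_e<2\delta$. Prune the first with $r_f=\ell_k$. On the second, bypass conducting bonds by insulating ones wherever the dual version of $\mathcal A_\delta(1,\ell_0)$ fails.

Let $R$ be the sum of the resistances on the circuit, and $G$ the sum of the conductances cut by the dual circuit. Set both to zero if the circuits do not exist. Equations (9) and (10) give

$$\begin{aligned}\langle R\rangle&\le Cn^2\sum_ku_k^{1-\gamma}\pi(\ell_k)\le C\delta^{-\gamma}(n/\ell_0)^2\sum_k2^{-\theta k},\\ \langle G\rangle&\le Cn^2\delta^{1+\gamma}\pi(\ell_0)\le C\delta^\gamma(n/\ell_0)^2,\end{aligned}\tag{11}$$

where $\theta=\gamma-2\nu>0$.

Put $n_i=2^in_0$. Call $A(n_i,n_{i+1})$ *good* if it contains a circuit $\mathcal C$ with $R\le Q4^i\delta^{-\gamma}$, surrounded by a dual circuit with $G\le Q4^i\delta^\gamma$. By Markov's inequality, suitable constants $n_0/\ell_0$ and $Q$ make the failure probability smaller than any given $\eta\le2^{-10}$.

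The usual disjoint-path argument [14] now gives $\sigma\asymp\delta^\gamma$. Center copies of $A(n_0,n_1)$ on a grid with spacing between $3n_0/2$ and $2n_0$. The circuits of neighboring good annuli intersect, and so do their dual circuits. For small $\eta$, a Peierls estimate provides $M\asymp L/n_0$ disjoint chains of good annuli around the torus in each direction, with probability tending to 1 as $L\to\infty$. Equal currents along the chains parallel to the field give $\mathcal E\ge c\delta^\gamma L^2$ in Eq. (3). Potential drops $L/M$ across the transverse dual chains give $\mathcal E\le C\delta^\gamma L^2$. The exceptional event is negligible because $\mathcal E\le CL^2$ always.

Next take a good annulus $A(n,2n)$. Let $\Omega$ be the region inside its dual circuit, and let $W$ be the power dissipated in $\Lambda_{2n}$. The current has no cycles in $\Omega$; in shorted bonds we choose it so. It is therefore a superposition of self-avoiding paths from $\partial\Omega$ to $\partial\Omega$, each following the direction of the current. Their total weight is at most

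$$\sum_{f\in\partial\Omega}|I_f|\le(GW)^{1/2}.\tag{12}$$

Divert each path along $\mathcal C$ between its first and last visits to $\mathcal C$. This leaves the linear term of Eq. (3) unchanged, so removing $\Lambda_n$ lowers $\mathcal E$ by at most $RGW$.

To estimate the effect of shorting, normalize $\min_{\mathcal C}\phi=0$, so that $V=\max_{\mathcal C}\phi\le(RW)^{1/2}$. Let $\psi$ equal $\phi$ on and inside $\mathcal C$, $\phi$ truncated to $[0,V]$ in the rest of $\Omega$, and 0 outside. Then $\phi-\psi$ is constant on $\Lambda_n$. By Kirchhoff's law its power exceeds $\mathcal E$ by $\sum g(\nabla\psi)^2\le W+GV^2$. Altogether,

$$Z_n\le(1+2RG)W.\tag{13}$$

On a bad annulus we use instead $Z_n\le Z_{2n}$, where $Z_{2n}$ is independent of the annulus. Translation invariance gives $\langle W\rangle\le Cn^2\sigma$, and therefore

$$\langle Z_{n_i}\rangle\le C64^i\ell_0^2\sigma+\eta\langle Z_{n_{i+1}}\rangle.$$

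At the last scale with $n_i\le L/4$ we have $Z_{n_i}\le CL^2\le64^i\ell_0^2\sigma$ for large $L$. Downward induction gives $\langle Z_{n_i}\rangle\le C64^i\ell_0^2\sigma$.

Define $J^2=Q4^i\delta^\gamma Z_{n_{i+1}}$, where $i$ labels the first good annulus. If there is none, put $J^2=CL^3$; this has probability $O((n_0/L)^{10})$ and is negligible. The variable $J$ is independent of the bonds of $\Lambda_{n_0}$. By Eq. (12), it bounds the total weight of the current paths whatever conductances are placed in $\Lambda_{n_0}$. The first $i$ annuli are all bad with probability at most $\eta^i$, independently of $Z_{n_{i+1}}$. Hence

$$\langle Z_{n_0}\rangle\le C\ell_0^2\sigma,\qquad\langle J^2\rangle\le C\delta^\gamma\ell_0^2\sigma\le C\sigma.\tag{14}$$

### C. Shorter scales

Let $1\le m\le\delta^{-1/2}$, so that $m\le\ell_0$. The events $B_k=\mathcal A_{u_{k+1}}(m,\ell_k)$, $k\ge0$, increase with $k$ and are certain once $\ell_k\le m$.

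Suppose that $B_k$ fails, and consider the current with $\Lambda_m$ shorted. A path that uses a bond of $\Lambda_m$ crosses $A(m,\ell_k)$ before its first visit to the box and after its last. Bonds of level $j>k$ bridge these two crossings. Divert the path through the bridge, mark the bridge, and prune with $r_f=\min\{\ell_j,\mathrm{dist}(f,\Lambda_m)/4\}$. The new current avoids $\Lambda_m$ and is at most $J$ in $\Omega$. Its magnitude can exceed the old one only on marked bonds. Thus

$$Z_m\le J^2\sum_f g_f^{-1},$$

where $f$ runs over the essential bonds of level greater than $k$ in $A(m,C\ell_k)\subset\Lambda_{n_0}$.

The probability that $B_{k+1}$ occurs and that $f$ is essential of level $j$ is at most $Cu_j\pi(r_f)\pi(m,\ell_k)$. To see this, discard from $B_{k+1}$ the annulus $A(|f|/2,2|f|)$ and use independence with Eqs. (8) and (10). Treating $|f|\le2m$ separately, we also have

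$$\sum_fu_j\pi(r_f)\le C\left[(\ell_k/\ell_j)^2+m^2u_j\right].$$

Multiply by $u_j^{-\gamma}$ and sum over $j>k$. With Eqs. (9) and (14) this gives

$$\pi(m)\langle Z_m;B_{k+1}\setminus B_k\rangle\le C\langle J^2\rangle\,\pi(\ell_k)\,u_k^{-\gamma}(1+m^2u_k)\le C\sigma2^{-\theta k}(u_k^{-1}+m^2),\tag{15}$$

where $\langle X;B\rangle$ is the average of $X$ times the indicator of $B$. On $B_0$ we use $Z_m\le Z_{n_0}$, which contributes at most $C\pi(\ell_0)\ell_0^2\sigma\le C\sigma/\delta$. Summing over $k$,

$$\pi(m)\langle Z_m\rangle\le C\sigma/\delta.\tag{16}$$

Now take $m=1$ and a bond $e$ of $\Lambda_1$. Its label is independent of $J$, $Z_1$ and the $B_k$. If $e$ has level $k\ge0$, use $W_e\le J^2/g_e$ on $B_k$, and use $W_e\le Z_1$ with Eq. (15) off $B_k$. If $U_e<\delta$, use $W_e\le Z_1$ with Eq. (16). We obtain, for all integers $k$,

$$\langle W_e;\,2^k\delta\le U_e<2^{k+1}\delta\rangle\le C\sigma\min\{2^k,2^{-\theta k}\}.\tag{17}$$

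The power is thus concentrated on $U_e\asymp\delta$. In particular, Eq. (4) gives $\Gamma_\parallel+\Gamma_\perp=\gamma\ln(1/\delta)+O(1)$.

## IV. Average over the orientations of a weak bond

We now show that the distant network is insensitive to the direction of a bond with four arms. The idea of decoupling scales at well-separated interfaces is due to Kesten [9] and to Garban, Pete and Schramm [15].

### A. Rotation of concentric shells

Consider critical percolation in $\Lambda_m$, with one of the four bonds $e$ at the origin removed. Let $E_e$ be the event that the ends of $e$ belong to distinct clusters, both reaching $\partial\Lambda_m$. On $E_e$, define the *pattern* as the partition of $\partial\Lambda_m$ into clusters, together with the unordered pair of classes attached to $e$. Put $s_e=1$ for horizontal bonds and $s_e=-1$ for vertical ones. We claim that every function $H$ of the pattern satisfies

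$$\Big|\sum_es_e\langle H;E_e\rangle\Big|\le Cm^{-c}\,\pi(m)\max|H|.\tag{18}$$

Interfaces are the curves separating open clusters from dual clusters. Call an annulus a *gate* if exactly four interfaces cross it and any two consecutive ones run along opposite sides of a common open or dual bond. No further interface can pass these contacts. The bonds touched by the four interfaces therefore certify by themselves that the annulus is a gate. On either side of a gate, the four end points are joined along the interfaces by four arcs, alternately open and dual, called *faces*. Open paths can traverse the gate only through its two open faces.

If $A(r,br)$ has four arms but is not a gate, it has a fifth arm disjoint from them. By Reimer's inequality and RSW, this has probability at most $Cb^{-c}\pi(r,br)$.

Place in $\Lambda_m$ a sequence of $M\asymp\ln m$ disjoint concentric blocks $A(r,2b^2r)$. Call a block *regular* if $A(r,br)$ and $A(2br,2b^2r)$ are gates whose end points facing the middle annulus are at mutual distances at least $\epsilon r$. The probability that two crossing interfaces end closer than this tends to zero with $\epsilon$, uniformly for $r\ge r_0(\epsilon)$ [9,15]. We start the blocks at $r_0$ and take $\epsilon$ small, given $b$. A block then has four arms without being regular with probability at most $Cb^{-c}\pi(r,2b^2r)$.

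By Eq. (8), the probability that $E_e$ occurs and $k$ specified blocks are irregular is at most $C(C'b^{-c})^k\pi(m)$, with $C'$ independent of $b$. Fix $b$ large and sum over the at most $2^M$ sets of blocks. The configurations with fewer than $M/2$ regular blocks then contribute at most $C2^{-M}\pi(m)\max|H|$ to Eq. (18).

In a regular block, call *gap* the region between the outer faces of the inner gate and the inner faces of the outer gate. Given the interfaces, its bonds are unconditioned. Let $q$ be the probability that the gap joins the two inner open faces to the two outer ones by two distinct clusters. Then $q\ge q_0(b,\epsilon)>0$.

To prove this, join the four boundary arcs between the end points of one gate to the arcs of the same type on the other. Use disjoint corridors of width comparable to $\epsilon r$, and prolong each across both gates. By RSW, an unconditioned corridor has a crossing of the required type with probability bounded below. Stopped at the faces, this crossing uses only the middle part of its corridor and the two pockets under its own arcs. These four sets of bonds are disjoint, so the four probabilities multiply.

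Suppose there are $k\ge M/2$ regular blocks. Their gaps divide the rest of $\Lambda_m$ into shells $0,\dots,k$. The bond $e$ lies in shell 0. On $E_e$, the pattern is determined by shell $k$. The event $E_e$ holds exactly when each shell and each gap transmits the two clusters separately.

Rotate shells $0,\dots,k-1$ independently by multiples of $90^\circ$, carrying $e$ with shell 0. This preserves their probabilities, their internal connections, the set of regular blocks, and $H$. Only the gap probabilities $q_i(t_i)$ change, where $t_i\in\mathbb Z_4$ is the rotation of shell $i-1$ relative to shell $i$. The sign $s_e$ is multiplied by $(-1)^{t_1+\dots+t_k}$. After averaging over all rotations, the ratio of signed to unsigned weight is therefore

$$\prod_{i=1}^k\frac{\left|\sum_t(-1)^tq_i(t)\right|}{\sum_tq_i(t)}\le(1-q_0)^{M/2}.$$

Since $M\asymp\ln m$, Eq. (18) follows.

### B. Consequences for the conductivity

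Return to the resistor network. Let $\mathcal E(g)$ be the power when $g_e$ is set equal to $g$, and put $\Delta_i(g)=\langle\mathcal E(g)-\mathcal E(0)\rangle$ for $e$ along $i$. We compare with an ideal network, in which every other bond of $\Lambda_m$ is shorted if its label is below $\frac12$ and removed otherwise.

In the ideal network, $\mathcal E(g)-\mathcal E(0)$ vanishes off $E_e$. For given exterior bonds it is a function of the pattern alone, with values in $[0,Z_m]$. Equations (18) and (16) thus bound the ideal value of $|\Delta_x-\Delta_y|$ by $Cm^{-c}\sigma/\delta$.

Let $v\ge\delta$. If no label in $\Lambda_m$ is within $v$ of $\frac12$, the shorted bonds are exactly the conducting ones, and each has resistance at most $Cv^{-\gamma}$. Inserting the ideal current in Eq. (3) shows that the two powers differ by at most $Cm^2v^{-\gamma}J^2$. The contrary event has probability at most $Cm^2v$, independently of $Z_m$, and on it they differ by at most $Z_m$. Choose $v=m^{-5}$ and $m=\lfloor\delta^{-1/(5\gamma+3)}\rfloor$. Since $\pi(m)\ge cm^{-2}$, the mean error is at most

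$$Cm^2v^{-\gamma}\langle J^2\rangle+Cm^2v\langle Z_m\rangle\le Cm^{-1}\sigma/\delta.\tag{19}$$

Consequently $|\Delta_x(g)-\Delta_y(g)|\le C\delta^{4\mu}\sigma/\delta$ for some $\mu>0$ and all $g$.

By Thévenin's theorem, $\mathcal E(g)-\mathcal E(0)=YgR_e/(1+gR_e)$. Here $R_e$ is the resistance of the rest of the network between the ends of $e$, and $Y\in[0,Z_1]$ does not depend on $g$. The second derivative of $\Delta_i$ with respect to $\ln g$ is therefore bounded by $\langle Z_1\rangle\le C\sigma/\delta$. The first derivative is the mean power $w_i(g)$ in the bond. Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$ now gives

$$|w_x(g)-w_y(g)|\le C\delta^{2\mu}\sigma/\delta\qquad\text{for all }g.\tag{20}$$

For $a_i=1$, Eq. (4) reads

$$\sigma(\Gamma_\parallel-\Gamma_\perp)=\gamma\int_0^p\ln(p/U)\,(w_x-w_y)\big((U/p)^\gamma\big)\,dU.$$

Use Eq. (20) for $U<\delta^{1-\mu}$ and Eq. (17) above that value. This gives $|\Gamma_\parallel-\Gamma_\perp|\le C\delta^{\lambda_0}\ln(1/\delta)$ with $\lambda_0=\mu\min\{1,\theta\}$. Together with the value of $\Gamma_\parallel+\Gamma_\perp$ and $\sigma\asymp\delta^\gamma$, it proves Eqs. (5) and (6).

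For general prefactors, $\langle W_i\rangle=\int_0^pw_i(a_i(U/p)^\gamma)\,dU$. Substitute $U'=a_i^{1/\gamma}U$ and split at $U'=\delta^{1-\mu}$. The same estimates give $a_x^{1/\gamma}\langle W_x\rangle-a_y^{1/\gamma}\langle W_y\rangle=O(\sigma\delta^{\lambda_0})$. Hence, for either field direction,

$$\frac{\partial\ln\sigma_j}{\partial\ln a_i}=\frac{\langle W_i\rangle}{\sigma_j}=\frac{a_i^{-1/\gamma}}{a_x^{-1/\gamma}+a_y^{-1/\gamma}}+O(\delta^{\lambda_0}).\tag{21}$$

Integration from $a_x=a_y=1$ proves Eq. (7).

## V. Anisotropy of the red bonds

We now turn to a limit in which the exponent can be found exactly. Take the sites $0\le x\le n$, $1\le y\le n$, with the columns $x=0$ and $x=n$ as electrodes, at $p=\frac12$. Let the occupied bonds be perfect contacts, except for a vanishingly small fraction of identical tunnel junctions. To first order in this fraction, a conducting sample has a resistance only if a junction falls on a red bond, that is, an occupied bond whose removal disconnects the electrodes.

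Let $P_e$ be the probability that $e$ is pivotal for the connection. Let $N_x$ and $N_y$ be the sums of $P_e$ over horizontal and vertical bonds. The mean resistance of the conducting samples is proportional to $N_xr_x+N_yr_y$, where $r_i$ is the resistance of a junction along $i$. Its strain response gives $\chi=(N_x-N_y)/N_x$. It is known that $N_x+N_y\asymp n^2\pi(n)$ [9,16]. The difference follows from an infinitesimal form of the star–triangle relation, in the spirit of lattice stress tensors [17].

Consider two perpendicular bonds $OA$ and $OB$. Let $F$ be the gain in connection probability when $A$ is joined directly to $B$. Let $T$ be the loss when both bonds are detached from $O$ but left joined to each other. Fix all other bonds. Write $f_1$, $f_0$, and $f_{OA},f_{OB},f_{AB}$ for the indicator of connection when all three sites, none, or only the named pair are joined locally. Averaging over the two bonds gives

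$$\begin{aligned}4F&=2f_1+f_{AB}-f_{OA}-f_{OB}-f_0,\\4T&=f_1+f_{OA}+f_{OB}-f_{AB}-2f_0,\end{aligned}$$

and $P_{OA}+P_{OB}=f_1-f_0$. After averaging over the other bonds,

$$F+T=\tfrac34(P_{OA}+P_{OB}).\tag{22}$$

Apply this at a site $(x,y)$ with $0<x<n$, first to its north and east bonds and then to its south and west bonds. The term $T$ is the same in both. In the top row only the second relation exists, with $T=P_{\rm E}/2$. In the bottom row only the first exists, with $T=P_{\rm W}/2$. Let $F(x,y)$ refer to the plaquette with lower left corner $(x,y)$, and let absent plaquettes and bonds count as zero. Subtracting, we get

$$4[F(x,y)-F(x-1,y-1)]=3(P_{\rm E}+P_{\rm N}-P_{\rm W}-P_{\rm S})-P_{\rm E}\mathbf 1_{y=n}+P_{\rm W}\mathbf 1_{y=1}.\tag{23}$$

Multiply by $\omega(x,y)=x-y+\frac12$ and sum over the sites. On the right, each interior bond receives the coefficient $-3$ if horizontal and $+3$ if vertical. The left side telescopes along the diagonals.

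Let $\rho_y$ be $P_e$ for the last bond of row $y$, and $\beta_x$ be $P_e$ for the top bond from $x$ to $x+1$. At the right electrode, $F(n-1,y)=\rho_{y+1}/2$. A half turn of the sample reverses $\omega$ and shows that opposite sides contribute equally. Therefore

$$4\sum_{y=2}^n\omega(n,y)\rho_y=3(N_y-N_x)+6\sum_{y=1}^n\omega(n,y)\rho_y-2\sum_{x=1}^{n-1}\omega(x,n)\beta_x.$$

In a sum over a complete side, reflection symmetry replaces $\omega(n,y)$ by $n/2$ and $\omega(x,n)$ by $-n/2$. The terms needed to complete the sums have $\rho_1=\beta_0$ and $\omega(n,1)=-\omega(0,n)=n-\frac12$. We arrive at the exact identity

$$3(N_x-N_y)=n\Big(\sum_{y=1}^n\rho_y+\sum_{x=0}^{n-1}\beta_x\Big)+(2n-1)\beta_0.\tag{24}$$

For $n=2$, the Wheatstone bridge, the four horizontal bonds have $P_e=3/8$ and the vertical one has $P_e=1/8$. Both sides then equal $33/8$.

Equation (24) shows that $\Gamma_\parallel>\Gamma_\perp$ for every $n$, and it reduces the bulk anisotropy to boundary terms. A pivotal boundary bond has three alternating arms in a half plane. Between radii $r$ and $s$ these have probability $\asymp(r/s)^2$, also with prescribed landing zones [9]. So $P_e\asymp n^{-2}$ on the middle half of each side.

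A pivotal boundary bond at distance $r$ from the nearest corner needs three half-plane arms up to $r/2$. It also needs an open and a dual arm in the quadrant from $2r$ to $n/2$. Independent copies of the latter event in two adjacent quadrants produce three alternating half-plane arms and a fourth disjoint arm. By Reimer's inequality and RSW, the quadrant event thus has probability at most $C(r/n)^{1+c}$. Hence $P_e\le Cr^{-2}(r/n)^{1+c}$, and both sums in Eq. (24) are $\asymp1/n$. We conclude that

$$N_x-N_y\asymp1,\qquad\chi\asymp\frac1{n^2\pi(n)}.\tag{25}$$

By Eq. (9), a sample of size $n=\ell(\delta)$ has $\chi\asymp\delta$. In the finite-size scaling sense used in Ref. 4, this is exactly $\lambda=1$, whatever the value of $\nu$.

## VI. Discussion and conclusions

For strongly disordered square networks, Eq. (5) establishes the piezoresistive isotropy proposed in Ref. 1, with a power-law rate. Equation (7) goes beyond linear response: any finite bond anisotropy disappears from the ratio $\sigma_x/\sigma_y$ and survives only through a power mean of $a_x$ and $a_y$. Equation (6) confirms the predicted nonuniversal conductivity exponent $t=\gamma$ [18] and the logarithmic divergence of Ref. 4. It also yields the empirical logarithmic law for the gauge factor, with coefficient $\frac12$ in two dimensions. Eliminating $\delta$ gives $|\chi|\le C\sigma^{\lambda_0/\gamma}$, a relation between measurable quantities.

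These results have definite limits. The proofs are planar and do not cover the cubic network with identical bonds simulated in Ref. 1. The condition $\gamma>2\nu$ is expected to mean $\gamma>8/3$, just beyond the range $\gamma\le2.5$ simulated in Ref. 4. Equation (5) is an upper bound, and $\lambda_0$ is not optimal.

The exact value $\lambda=1$ is proved only when the junction density tends to zero before the sample becomes large, so it does not contradict the estimate $0.87\pm0.02$. It does show that the geometry of the red bonds cannot account for that number. Since at large $\gamma$ the power is concentrated on a few weak bonds per correlation area, we conjecture that $\lambda=1$ there as well.

## References

1. C. Grimaldi, P. Ryser, and S. Strässler, arXiv:cond-mat/0203612.
2. B. I. Shklovskii, Phys. Status Solidi B **85**, K111 (1978); C. J. Lobb, D. J. Frank, and M. Tinkham, Phys. Rev. B **23**, 2262 (1981).
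3. J. P. Straley, J. Phys. C **13**, 4335 (1980).
4. C. Grimaldi, T. Maeder, P. Ryser, and S. Strässler, arXiv:cond-mat/0211133.
5. S. M. Kozlov, Commun. Math. Phys. **153**, 339 (1993); M. T. Barlow, K. Hattori, T. Hattori, and H. Watanabe, Phys. Rev. Lett. **75**, 3042 (1995).
6. I. Đanković, M. Markering, J. Miller, and Y. Yuan, arXiv:2604.14122.
7. C. Gu, T. Hutchcroft, and X. Li, arXiv:2611.30115.
8. The conductance distribution in Eq. (2) goes back to P. M. Kogut and J. P. Straley, J. Phys. C **12**, 2151 (1979), and its tunneling interpretation to I. Balberg, Phys. Rev. Lett. **59**, 1305 (1987).
9. H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008). We use only results that follow from RSW theory and hold for bonds on the square lattice.
10. D. Reimer, Combin. Probab. Comput. **9**, 27 (2000).
11. C. Garban, G. Pete, and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018), Lemma 8.4.
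12. V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).
13. M. Damron, W.-K. Lam, and X. Wang, Ann. Probab. **45**, 2941 (2017).
14. G. Grimmett and H. Kesten, Z. Wahrsch. Verw. Gebiete **66**, 335 (1984); J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 133 (1986).
15. C. Garban, G. Pete, and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).
16. A. Coniglio, J. Phys. A **15**, 3829 (1982).
17. M. F. Sykes and J. W. Essam, J. Math. Phys. **5**, 1117 (1964); D. Chelkak, A. Glazman, and S. Smirnov, arXiv:1604.06339.
18. J. Machta, R. A. Guyer, and S. M. Moore, Phys. Rev. B **33**, 4818 (1986); see also Ref. 8.
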